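# A TWO-SIDED GALE–RYSER THEOREM

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** For every root system we bound the Kostka–Foulkes polynomials coefficientwise, from below and from above, by one explicit polynomial taken at two scales whose ratio depends only on the root system. This yields a product formula for every weight multiplicity up to a bounded factor, and shows when Kirillov's lower bound has the true order of growth.

&nbsp;

Weight multiplicities have been computed in many ways, by C. Kostka, H. Weyl, I. Gelfand, M. Tsetlin, H. Freudenthal, B. Kostant and others. Their $q$-analogues $K_{\lambda,\mu}(q)$ count tableaux by charge in type $A$ [LS], [M], and are affine Kazhdan–Lusztig polynomials, up to normalization, in all types [Lu], [Ka]. The exact formulas are alternating sums or sums over large sets, and they do not show how big the answer is.

The Gale–Ryser theorem amounts to the statement that the Kostka number $K_{\lambda,\mu}$ is positive exactly when $\lambda\ge\mu$. Kirillov [Ki] made it quantitative. Using rigged configurations, he proved for partitions $\lambda\ge\mu$ that

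$$K_{\lambda,\mu}(q)\ \ge\ q^{c}\prod_{j=1}^{\lambda_2}\begin{bmatrix}\delta_j+\lambda'_j-\lambda'_{j+1}\\ \lambda'_j-\lambda'_{j+1}\end{bmatrix}_q,\qquad \delta_j=\sum_{i\le j}(\mu'_i-\lambda'_i),\tag{0.1}$$

where $c$ makes the two degrees equal. Inequalities between polynomials are coefficientwise throughout.

The closest later work concerns $q=1$. For partitions with at most $n$ parts, put $d_i=\sum_{j\le i}(\lambda_j-\mu_j)$. Building on [HMMS] and [BLP], Leake and Zhang [LZ] bound $K_{\lambda,\mu}$ on both sides by the capacity of a Schur polynomial. Their two bounds differ by a factor of at least $\prod_{i<n}(1+\min(\mu_i,d_i))$, which is unbounded for fixed $n$. McAllister [Mc], Gao and Gao [GG], and Besson, Jeralds and Kiers [BJK] found the degree of $N\mapsto K_{N\lambda,N\mu}$, which gives the growth along each single ray. Garber, Pak and Slonim [GPS] proved that in type $A$ only finitely many of these functions have a given value at $N=1$.

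This paper solves the following problem: to find a coefficientwise lower bound, valid for every root system, whose order of magnitude is correct for all pairs $\lambda\ge\mu$ at once. Put

$$\overline K_{\lambda,\mu}(q)=q^{\operatorname{ht}(\lambda-\mu)}K_{\lambda,\mu}(q^{-1}).$$

By counting roots we attach to $(\lambda,\mu)$ positive integers $\pi_1\le\dots\le\pi_p$ and $k_1,\dots,k_p$, called its *profile* (see §1). For an integer $c\ge1$ let

$$\mathcal P_{c\pi}(q)=\sum_a q^{k_1a_1+\dots+k_pa_p},$$

where the sum runs over all $a\in\mathbf Z_{\ge0}^p$ such that

$$k_1a_1+\dots+k_sa_s\le c\,\pi_s\qquad(1\le s\le p).\tag{0.2}$$

These are the lattice points of a weighted form of the Pitman–Stanley polytope [PS]. Our main result (Theorem 2.1) is

$$\mathcal P_{\pi}(q)\ \le\ \overline K_{\lambda,\mu}(q)\ \le\ \mathcal P_{H\pi}(q),\tag{0.3}$$

where $H$ is the sum of the heights of the positive roots. For Kostka numbers it gives

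$$K_{\lambda,\mu}\ \asymp\ \frac{\prod_{1\le i<j\le n}\bigl(1+\min(\lambda_i-\lambda_j,\ d_i,\dots,d_{j-1})\bigr)}{\prod_{i<n}(1+d_i)},\tag{0.4}$$

with explicit constants depending only on $n$. We know of no earlier estimate with this uniformity. For comparison, if $\lambda$ has $n$ distinct parts and $d_1,\dots,d_{n-1}>0$, then (0.1) falls short of $K_{N\lambda,N\mu}$ by a factor of order $N^{(n-2)(n-3)/2}$ (Proposition 2.6).

The constants grow with the rank, so (0.1) and the capacity bounds can be better when the parts are small compared with $n$. In type $A$ one may take the larger of the two coefficientwise lower bounds in each degree. We do not obtain an estimate that is also uniform in the rank.

## §1. Profiles.

Let $\mathfrak g$ be a complex semisimple Lie algebra with Borel subalgebra $\mathfrak b=\mathfrak h\oplus\mathfrak n$. Let $R$ be the set of positive roots, and let $\alpha_i$ ($i\in S$) be the simple roots. We identify $S$ with the Dynkin diagram. For $\gamma=\sum c_i(\gamma)\alpha_i$ put $\operatorname{ht}\gamma=\sum c_i(\gamma)$ and $\operatorname{supp}\gamma=\{i:c_i(\gamma)\ne0\}$. Fix root vectors $E_\alpha$ and write $E_i=E_{\alpha_i}$.

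For $J\subset S$ we use the following notation.

- $R_J$ is the set of positive roots supported in $J$, and $r_k(J)$ is the number of those of height $k$.
- $\mathfrak n_J$ is the span of the $E_\alpha$ with $\alpha\in R_J$, and $\mathfrak n'_J$ is the span of those with $\alpha$ non-simple.
- $E_J=\sum_{j\in J}E_j$.
- $\rho_J$ and $\rho_J^\vee$ are the half-sums of the roots in $R_J$ and of their coroots.
- $H_J=\sum_{\alpha\in R_J}\operatorname{ht}\alpha=2\langle\rho_J,\rho_J^\vee\rangle$.

The index is omitted when $J=S$. For $\mathfrak{sl}_n$ we have $H=\binom{n+1}{3}$. Since $\rho_J^\vee$ is a nonnegative combination of the $\alpha_i^\vee$ with $i\in J$,

$$\langle\gamma,\alpha_i^\vee\rangle\le c\ \text{ for all } i\in J\quad\Longrightarrow\quad 2\langle\gamma,\rho_J^\vee\rangle\le cH_J.\tag{1.1}$$

Fix dominant integral weights $\lambda\ge\mu$, and define nonnegative integers $l_i,d_i$ by

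$$l_i=\langle\lambda,\alpha_i^\vee\rangle,\qquad \lambda-\mu=\sum_i d_i\alpha_i .$$

Lusztig's polynomial [Lu] is

$$K_{\lambda,\mu}(q)=\sum_{w\in W}(-1)^{\ell(w)}\wp_q\bigl(w(\lambda+\rho)-\mu-\rho\bigr),\qquad \sum_\gamma\wp_q(\gamma)e^\gamma=\prod_{\alpha\in R}(1-qe^\alpha)^{-1}.$$

Its value $K_{\lambda,\mu}$ at $q=1$ is the multiplicity of $\mu$ in the irreducible module $V_\lambda$.

For an integer $t\ge0$ put

$$I_t=\{i:l_i\ge t\},\qquad D_t=\{i:d_i\ge t\}.$$

Let $J_t$ be the union of the connected components of $D_t$ that meet $I_t$. The sets $I_t,D_t,J_t$ decrease as $t$ grows. Finally, put

$$L_t=J_t\setminus I_t,\qquad e_k(t)=r_{k+1}(J_t)-r_k(L_t)\quad(k\ge1).\tag{1.2}$$

We shall see that these numbers count generators of certain polynomial algebras. The starting point is the following known theorem.

**Theorem 1.1** ([He], [Bry], [Bro]). *The coefficient of $q^m$ in $K_{\lambda,\mu}(q)$ equals*

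$$\dim\operatorname{Hom}_{\mathfrak b}\bigl(V_\lambda^*,\ S^m(\mathfrak n^*)\otimes\mathbf C_{-\mu}\bigr).$$

By Frobenius reciprocity, this dimension is the multiplicity of $V_\lambda^*$ in the sections of the homogeneous bundle on the flag variety with fibre $S^m(\mathfrak n^*)\otimes\mathbf C_{-\mu}$. The multiplicity in the Euler characteristic is the stated coefficient [He], [Bry, Lemma 6.1], and the higher cohomology vanishes for dominant $\mu$ [Bro].

We restate the theorem in terms of joint kernels, in the manner of [PRV]. Let $x_\alpha$ be the coordinates on $\mathfrak n$ dual to the $E_\alpha$. Consider the affine space $Y=E+\mathfrak n'$ and its graded algebra of functions

$$A=\mathbf C[x_\alpha:\operatorname{ht}\alpha\ge2],\qquad \deg x_\alpha=\operatorname{ht}\alpha-1 .$$

The Lie algebra $\mathfrak n$ acts on $\mathbf C[\mathfrak n]$ and on $A$ by the derivations

$$(Xf)(y)=\tfrac{d}{d\tau}f(e^{-\tau\operatorname{ad}X}y)\big|_{\tau=0}.$$

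In $A$, the element $E_\beta x_\alpha$ is a multiple of $x_{\alpha-\beta}$, which is read as $1$ if $\alpha-\beta$ is simple and as $0$ if $\alpha-\beta\notin R$. In particular, each $E_i$ lowers the degree by one.

Let $A(d)$ be the span of the monomials $\prod x_\alpha^{n_\alpha}$ with $\sum_\alpha n_\alpha c_j(\alpha)\le d_j$ for all $j$. By the preceding remark, it is $\mathfrak n$-stable.

**Corollary 1.2.** *The polynomial $\overline K_{\lambda,\mu}(q)$ is the Hilbert series of the graded space*

$$Z=\{f\in A(d):\ E_i^{\,l_i+1}f=0\ \text{ for all } i\in S\}.$$

Proof. As an $\mathfrak n$-module, $V_\lambda^*$ is generated by its lowest weight vector $v$, with defining relations $E_i^{l_i+1}v=0$ [Hu, §21.4]. So a homomorphism in Theorem 1.1 is the same as a polynomial on $\mathfrak n$ of ordinary degree $m$ and weight $\mu-\lambda$ that is killed by all $E_i^{l_i+1}$.

Restriction to $Y$ sets each $x_{\alpha_i}$ equal to $1$. It commutes with $\mathfrak n$ and is injective on every weight space. It maps the weight space of weight $\mu-\lambda$ onto $A(d)$, and it sends ordinary degree $m$ to degree $\operatorname{ht}(\lambda-\mu)-m$. ∎

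**Lemma 1.3.** *If $L\subset J$ contains no connected component of $J$, then $\operatorname{ad}E_J$ is injective on $\mathfrak n_L$.*

Proof. Suppose that $0\ne X\in\mathfrak n_L$ and $[E_J,X]=0$. Let $M\subset L$ be the union of the supports of the roots occurring in $X$. It is not a union of components of $J$, so some $i\in J\setminus M$ has a neighbour in $M$.

The part of $[E_J,X]$ whose roots involve $\alpha_i$ is $[E_i,X]$. Hence $[E_i,E_\alpha]=0$ for every $\alpha$ occurring in $X$. But the support of one such $\alpha$ contains a neighbour of $i$ and does not contain $i$. Then $\langle\alpha,\alpha_i^\vee\rangle<0$, so $\alpha+\alpha_i$ is a root, a contradiction. ∎

Now consider the graded subalgebras

$$A_t=\bigl\{f\in\mathbf C[x_\alpha:\alpha\in R_{D_t},\ \operatorname{ht}\alpha\ge2]\ :\ E_if=0\ \text{ for all } i\notin I_t\bigr\}.$$

They form a chain $A=A_0\supset A_1\supset\cdots$, and $A_t=\mathbf C$ for large $t$. We describe them by a variant of Kostant's transversal slice [Ko].

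Fix $t$ and omit it from $I_t,D_t,J_t,L_t$. Put $C=D\setminus J$ and $F=D\setminus I=L\sqcup C$. No edge joins $J$ to $C$, so $\mathfrak n_D$ is the direct sum of the commuting subalgebras $\mathfrak n_J$ and $\mathfrak n_C$. The element $E_C$ belongs to an $\mathfrak{sl}_2$-triple with semisimple element $2\rho_C^\vee$, so $\operatorname{ad}E_C$ maps $\mathfrak n_C$ onto $\mathfrak n_C'$. Take the following subspaces, all graded by height:

- a complement $\mathfrak c$ to the kernel of $\operatorname{ad}E_C$ in $\mathfrak n_C$, and $\mathfrak m=\mathfrak n_L\oplus\mathfrak c\subset\mathfrak n_F$;
- a complement $\mathfrak s$ to $[\mathfrak n_L,E_J]$ in $\mathfrak n'_J$;
- the span $\mathfrak w$ of the $E_\alpha$ with $\alpha\notin R_D$ and $\operatorname{ht}\alpha\ge2$.

Define

$$\varphi:\mathfrak m\times\mathfrak s\times\mathfrak w\to Y,\qquad \varphi(X,y,w)=e^{\operatorname{ad}X}(E+y+w).\tag{1.3}$$

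Give degree $k$ to the linear coordinates on the height $k$ part of $\mathfrak m$, and on the height $k+1$ parts of $\mathfrak s$ and $\mathfrak w$.

**Proposition 1.4.** *The map $\varphi^*:A\to\mathbf C[\mathfrak m\times\mathfrak s\times\mathfrak w]$ is an isomorphism of graded algebras, and it takes $A_t$ onto $\mathbf C[\mathfrak s]$. Thus $A_t$ is a polynomial algebra with $e_k(t)$ generators of degree $k$.*

Proof. Heights add under brackets, so $\varphi^*$ preserves degrees. The differential of $\varphi$ at the origin is

$$(X,y,w)\mapsto[X,E]+y+w,$$

and $[X,E]\equiv[X,E_D]$ modulo $\mathfrak w$. By Lemma 1.3 and the choice of $\mathfrak c$, the map $\operatorname{ad}E_D$ is injective on $\mathfrak m$. Moreover $\mathfrak n'=[\mathfrak m,E_D]\oplus\mathfrak s\oplus\mathfrak w$. So the differential is bijective.

All variables have positive degree, so $\varphi^*$ is surjective by the graded Nakayama lemma. The two algebras have the same number of variables, so $\varphi^*$ is an isomorphism.

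The same argument applies to $Y_J=E_J+\mathfrak n_J'$ and $Y_C=E_C+\mathfrak n_C'$. It gives isomorphisms

$$\mathfrak n_L\times\mathfrak s\to Y_J,\quad (X,y)\mapsto e^{\operatorname{ad}X}(E_J+y);\qquad\quad \mathfrak c\to Y_C,\quad X\mapsto e^{\operatorname{ad}X}E_C .$$

The projection $\mathfrak n\to\mathfrak n_D$ is a homomorphism of Lie algebras. Its composition with $\varphi$ is therefore the product of these two maps. Hence $\varphi^*$ identifies $\mathbf C[Y_J\times Y_C]\subset A$ with $\mathbf C[\mathfrak m\times\mathfrak s]$.

The $E_i$ with $i\notin D$ kill this subalgebra, so $A_t$ is its algebra of invariants under $\exp\mathfrak n_F$. An invariant does not depend on $X$, which gives $\varphi^*A_t\subset\mathbf C[\mathfrak s]$. Conversely, $\exp\mathfrak n_C$ acts trivially on $Y_J$, and $\exp\mathfrak n_L$ acts on $Y_J\cong\exp\mathfrak n_L\times\mathfrak s$ through the first factor. So every function of $y$ is invariant.

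Finally, by Lemma 1.3, the height $k+1$ part of $\mathfrak s$ has dimension $r_{k+1}(J)-r_k(L)$. ∎

**Corollary 1.5.** *There are sets $G_0\supset G_1\supset\cdots$ of algebraically independent homogeneous elements with $A_t=\mathbf C[G_t]$ for all $t$. The set $G_t$ has $e_k(t)$ elements of degree $k$. In particular, $e_k(1)\ge e_k(2)\ge\dots\ge0$.*

Proof. Let $A_t^+$ be the part of $A_t$ of positive degree, and put $T_t=A_t^+/(A_t^+)^2$. By Proposition 1.4, the natural map $T_t\to T_0$ is injective. So the $T_t$ form a decreasing chain of graded subspaces of $T_0$.

Choose a homogeneous basis of $T_0$ adapted to this chain. Lift each basis vector lying in $T_t$ but not in $T_{t+1}$ to a homogeneous element of $A_t$. Let $G_t$ consist of the lifts of all basis vectors in $T_t$. By the graded Nakayama lemma, $G_t$ generates $A_t$. Since $|G_0|=\dim Y$, the elements of $G_0$ are algebraically independent. ∎

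**Definition.** The *profile* of $(\lambda,\mu)$ is the collection of Young diagrams $\pi^{(1)},\pi^{(2)},\dots$, where $\pi^{(k)}$ has column lengths $e_k(1),e_k(2),\dots$. We list the nonzero row lengths of all these diagrams as $\pi_1\le\dots\le\pi_p$, and put $k_s=k$ if the $s$-th row belongs to $\pi^{(k)}$.

Thus $G_1=\{g_1,\dots,g_p\}$, where $\deg g_s=k_s$, and $g_s\in G_t$ exactly when $t\le\pi_s$. The elements of $G_0$ have the same degrees as the variables $x_\alpha$ of $A$, so

$$k_1+\dots+k_p\le H.\tag{1.4}$$

Summing (1.2) over $k$, we get

$$\#\{s:\pi_s\ge t\}=|R_{J_t}\setminus R_{L_t}|-|J_t|\qquad(t\ge1).\tag{1.5}$$

## §2. A two-sided Gale–Ryser theorem.

Recall that $\mathcal P_{c\pi}(q)$ counts the solutions of (0.2) by degree. It equals $1$ when $p=0$.

**Theorem 2.1.** *For every complex semisimple Lie algebra and all dominant integral weights $\lambda\ge\mu$,*

$$\mathcal P_{\pi}(q)\ \le\ \overline K_{\lambda,\mu}(q)\ \le\ \mathcal P_{H\pi}(q).$$

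Proof. Let $A^{\le m}$ be the space of elements of degree at most $m$. For an integer $c\ge1$ put

$$Z_c=\bigcap_{t\ge0}A_{t+1}\cdot A^{\le ct},$$

where a product of subspaces means the span of the products.

By Corollary 1.5, the space $A_{t+1}\cdot A^{\le ct}$ is spanned by those monomials in $G_0$ whose factors from $G_0\setminus G_{t+1}$ have total degree at most $ct$. So $Z_c$ is spanned by the monomials that satisfy all these conditions. The condition for $t=0$ says that the monomial has the form $g_1^{a_1}\cdots g_p^{a_p}$. The other conditions say that $\sum_{s:\,\pi_s\le t}k_sa_s\le ct$ for all $t$, which is equivalent to (0.2).

Hence $Z_c$ has Hilbert series $\mathcal P_{c\pi}(q)$. By Corollary 1.2, it is enough to prove

$$Z_1\subset Z\subset Z_H .$$

*The first inclusion.* Let $f\in Z_1$. For each $t$ we can write $f$ as a sum of products $f'f''$ with $f'\in A_{t+1}$ and $\deg f''\le t$.

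Take $t=l_i$. Then $i\notin I_{t+1}$, so $E_if'=0$. Also $E_i^{t+1}f''=0$, because $E_i$ lowers the degree. Therefore $E_i^{l_i+1}f=0$.

Take $t=d_j$. Then $j\notin D_{t+1}$, so $f'$ involves only variables $x_\alpha$ with $c_j(\alpha)=0$. The support of a non-simple root has at least two vertices, so $c_j(\alpha)\le\deg x_\alpha$. Hence every monomial $\prod x_\alpha^{n_\alpha}$ of $f'f''$ satisfies $\sum n_\alpha c_j(\alpha)\le d_j$. This holds for all $j$, so $f\in A(d)$. We have shown that $f\in Z$.

*The second inclusion.* Let $f\in Z$ and $t\ge0$. We use the coordinates (1.3) constructed for the index $t+1$, so that

$$l_i\le t\quad(i\in F),\qquad d_j\le t\quad(j\notin D).$$

By Proposition 1.4, we must show that $\varphi^*f$ has degree at most $Ht$ in the variables $(X,w)$. Taylor's formula gives

$$\varphi^*f=\sum_{m\ge0}\frac{(-1)^m}{m!}\,(X^mf)(E+y+w).$$

Expand this in the coordinates of $X$. The coefficient of a monomial of degree $b$ has the form $(uf)(E+y+w)$, where $u$ is an element of height $b$ in the enveloping algebra $\mathcal U(\mathfrak n_F)$.

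First we bound $b$. Since $f\in Z$, there is an $\mathfrak n$-homomorphism $V_\lambda^*\to A$ taking the lowest weight vector $v$ to $f$. The space $\mathcal U(\mathfrak n_F)v$ is an irreducible module over the Levi subalgebra of $F$. Its highest and lowest weights differ in height by $2\langle\lambda,\rho_F^\vee\rangle$, which is at most $tH_F$ by (1.1). So for $b>tH_F$ we have $uv=0$, and hence $uf=0$.

Next we bound the degree in $w$. We have $uf\in A(d)$, because $A(d)$ is $\mathfrak n$-stable. If $\alpha\notin R_D$, then $c_j(\alpha)\ge1$ for some $j$ with $d_j\le t$. Thus $x_\alpha$ occurs in $uf$ with exponent at most $t$. At the point $E+y+w$, these variables are the coordinates of $w$, and the remaining variables are linear functions of $y$. So the degree of $(uf)(E+y+w)$ in $w$ is at most

$$t\sum_{\alpha\notin R_D}\operatorname{ht}\alpha=t(H-H_D).$$

Since $F\subset D$, the total degree in $(X,w)$ is at most $tH_F+t(H-H_D)\le Ht$. ∎

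Write $[m]_q=1+q+\dots+q^{m-1}$ and $\overline K_{\lambda,\mu}(q)=\sum_m b_mq^m$.

**Corollary 2.2.**

*i) We have the coefficientwise product bounds*

$$\prod_{s=1}^p\bigl[1+\lfloor \pi_s/H\rfloor\bigr]_{q^{k_s}}\ \le\ \overline K_{\lambda,\mu}(q)\ \le\ \prod_{s=1}^p\bigl[1+H\pi_s\bigr]_{q^{k_s}}.$$

*In particular,*

$$H^{-p}\prod_s(1+\pi_s)\ \le\ K_{\lambda,\mu}\ \le\ H^{p}\prod_s(1+\pi_s).\tag{2.1}$$

*ii) For every real $q\in[0,1]$, the ratio $\overline K_{\lambda,\mu}(q)/\mathcal P_\pi(q)$ lies between $1$ and $H^p$.*

*iii) Let $p\ge1$ and $\Pi(m)=\prod_{s<p}(1+\min(m,\pi_s))$. Then $b_m\le H^p\,\Pi(m)$ for all $m\ge0$, and $b_m=0$ for $m>H\pi_p$. For $0\le m\le\pi_p$,*

$$b_m+b_{m-1}+\dots+b_{m-k_p+1}\ \ge\ H^{-p}\,\Pi(m).$$

*iv) If $p\ge1$, then $\overline K_{\lambda,\mu}(q)\equiv\prod_s(1-q^{k_s})^{-1}\pmod{q^{\pi_1+1}}$.*

Proof. i) If $a_s\le\pi_s/H$ for all $s$, then (0.2) holds with $c=1$, by (1.4). If (0.2) holds with $c=H$, then $a_s\le H\pi_s$. For (2.1), use $1+\lfloor \pi_s/H\rfloor\ge(1+\pi_s)/H$.

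ii) The map $(a_s)\mapsto(\lfloor a_s/c\rfloor)$ sends solutions of (0.2) to solutions with $c=1$. It does not increase the degree, and its fibres have at most $c^p$ elements. Therefore, as real numbers,

$$\mathcal P_{c\pi}(q)\le c^p\,\mathcal P_\pi(q)\qquad(0\le q\le1).\tag{2.2}$$

Now take $c=H$.

iii) A solution of degree $m$ with $c=H$ is determined by $a_1,\dots,a_{p-1}$. It satisfies $a_s\le\min(m,H\pi_s)$ and $m\le H\pi_p$. This gives the upper bounds.

For the lower bound, choose any $a_s\le\min(m,\pi_s)/H$ for $s<p$. By (1.4), their total degree is at most $m$. So some $a_p\ge0$ brings the degree into $(m-k_p,m]$, and the resulting vector satisfies (0.2) with $c=1$.

iv) Every vector $a$ of degree at most $\pi_1$ satisfies (0.2), both for $c=1$ and for $c=H$. ∎

At $q=1$ the profile can be eliminated. Put $d_\alpha=\min\{d_i:i\in\operatorname{supp}\alpha\}$ and

$$B_{\lambda,\mu}=\frac{\prod_{\alpha\in R}\bigl(1+\min(\langle\lambda,\alpha^\vee\rangle,\,d_\alpha)\bigr)}{\prod_{i\in S}(1+d_i)} .$$

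For $\mathfrak{sl}_n$ this is the right side of (0.4).

**Corollary 2.3.** $\quad H^{-2|R|}\,B_{\lambda,\mu}\ \le\ K_{\lambda,\mu}\ \le\ (2H)^{|R|}\,B_{\lambda,\mu}.$

Proof. Put

$$h_\alpha=\min\bigl(\max_{i\in\operatorname{supp}\alpha}l_i,\ d_\alpha\bigr),\qquad z_j=\max\{t:j\in J_t\}.$$

Supports of roots are connected, so $h_\alpha\ge t$ exactly when $\alpha\in R_{J_t}\setminus R_{L_t}$. Raise $1+1/t$ to the power (1.5) and multiply over all $t\ge1$. This gives

$$\prod_s(1+\pi_s)=\prod_{\alpha\in R}(1+h_\alpha)\Big/\prod_{j\in S}(1+z_j).$$

Since $\langle\rho,\alpha^\vee\rangle\le H$, we have $h_\alpha\le\min(\langle\lambda,\alpha^\vee\rangle,d_\alpha)\le Hh_\alpha$.

We claim that $z_j\le d_j\le2Hz_j$. The first inequality is clear. For the second, write $z=z_j$ and assume $d_j>z$. Let $C$ be the component of $D_{z+1}$ containing $j$. Then $l_i\le z$ on $C$, and $d_i\le z$ at the neighbours of $C$.

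Put $\gamma=\sum_{i\in C}d_i\alpha_i$. The weight $\mu$ is dominant, and $\sum_{i'\ne i}|\langle\alpha_{i'},\alpha_i^\vee\rangle|\le3$ in any Dynkin diagram. Hence, for $i\in C$,

$$\langle\gamma,\alpha_i^\vee\rangle\le l_i+\sum_{i'\notin C}d_{i'}\,|\langle\alpha_{i'},\alpha_i^\vee\rangle|\le4z .$$

By (1.1), $d_j\le\operatorname{ht}\gamma=\langle\gamma,\rho_C^\vee\rangle\le2Hz$, as claimed.

It follows that $B_{\lambda,\mu}/\prod_s(1+\pi_s)$ lies between $(2H)^{-|S|}$ and $H^{|R|}$. Now apply (2.1) and $p\le|R|-|S|$. ∎

**Corollary 2.4.** *For all $N\ge1$,*

$$\Bigl(\frac{N}{2H^2}\Bigr)^{p}\ \le\ \frac{K_{N\lambda,N\mu}}{K_{\lambda,\mu}}\ \le\ (HN)^p,$$

*and*

$$\overline K_{N\lambda,N\mu}(q)\equiv\prod_{k\ge1}(1-q^k)^{-e_k(1)}\pmod{q^{N+1}}.$$

Proof. The sets $I_t,D_t$ of the pair $(N\lambda,N\mu)$ are those of $(\lambda,\mu)$ with index $\lceil t/N\rceil$. So its profile has row lengths $N\pi_s$ and the same $k_s$. The upper bound follows from Theorem 2.1 and (2.2) with $c=HN$. The lower bound follows from (2.1), applied to both pairs, and from $1+N\pi_s\ge N(1+\pi_s)/2$. The congruence follows from Corollary 2.2 iv), and is trivial when $p=0$. ∎

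In particular, the growth degree of $K_{N\lambda,N\mu}$ is $p=|R_{J_1}|-|J_1|-|R_{L_1}|$. This is the degree formula of [Mc], [GG] and [BJK], now with constants independent of the ray.

Berenstein and Zelevinsky [BZ] determined when a multiplicity equals one. Theorem 2.1 tells us when the multiplicities of a family of pairs stay bounded. Let $\tau$ be the least $t\ge0$ such that every component of $J_{t+1}$ is of type $A$ and meets $I_{t+1}$ in a single vertex, which is an end vertex. For $\mathfrak{sl}_n$, the condition $\tau=0$ is that of [BZ].

**Proposition 2.5** (bounded-multiplicity criterion). $\quad\tau/H<K_{\lambda,\mu}\le(1+H\tau)^{|R|}.$

Proof. Let $C$ be a component of $J_t$, and choose $i\in C\cap I_t$. The sums of simple roots along the paths in $C$ starting at $i$ are $|C|$ distinct elements of $R_C\setminus R_{L_t}$. This set also contains the highest root of $C$ and every $\alpha_{i'}$ with $i'\in C\cap I_t$. So it has exactly $|C|$ elements if and only if $C$ is of type $A$, $i$ is an end vertex, and $C\cap I_t=\{i\}$.

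By (1.5), it follows that $\tau=\pi_p$ if $p\ge1$, and $\tau=0$ if $p=0$. Now put $q=1$ in Corollary 2.2 i). ∎

It remains to compare with (0.1). Let $\lambda\ge\mu$ be partitions with at most $n$ parts, where $n\ge3$, and suppose that $d_1,\dots,d_{n-1}>0$. (At an index with $d_i=0$ the Kostka number factors [BZ].) Pad $\lambda$ with zeros to length $n$. Let $m_1,\dots,m_b$ be the multiplicities of its distinct entries, from the largest entry to the smallest. Then $b\ge2$, and we put $M=n-m_1-m_b$.

**Proposition 2.6.** *Let $\kappa(N)$ be the value at $q=1$ of the right side of (0.1) for the pair $(N\lambda,N\mu)$. As $N\to\infty$, the ratio $K_{N\lambda,N\mu}/\kappa(N)$ has exact order $N^g$, where*

$$g=(m_1-1)(m_b-1)+M(m_1+m_b-2)+\sum_{1<i<j<b}m_im_j .$$

*Thus (0.1) has the true order of growth if and only if $\lambda_2=\lambda_{n-1}$.*

Proof. With $x_+=\max(x,0)$, we have

$$\delta_j=\sum_i(\lambda_i-j)_+-\sum_i(\mu_i-j)_+ .$$

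Since $\lambda_n\le\mu_i\le\lambda_1$, this vanishes for $j=\lambda_1$ and for $j=\lambda_n$.

Suppose that $\lambda_n<j<\lambda_1$, and let $r$ be the number of parts of $\mu$ exceeding $j$. Then $\delta_j\ge d_r$ if $0<r<n$, while $\delta_j\ge\lambda_1-j$ if $r=0$, and $\delta_j\ge j-\lambda_n$ if $r=n$. In each case $\delta_j>0$.

The number $\lambda'_j-\lambda'_{j+1}$ is the multiplicity of the part $j$. Under stretching, this part becomes $Nj$ and $\delta_j$ becomes $N\delta_j$. So $\kappa(N)$ is a polynomial of degree $M$.

On the other hand, $J_1=S$, so (1.5) gives $p=\sum_{i<j}m_im_j-(n-1)$. Expanding shows that $p-M=g$, and Corollary 2.4 proves the first assertion.

Finally, $g=0$ exactly when $b=2$ and $\min(m_1,m_2)=1$, or when $b=3$ and $m_1=m_3=1$. These are the cases with $\lambda_2=\lambda_{n-1}$. ∎

**Examples.**

1) For $\mathfrak{sl}_3$ the profile is one row of length $m=\min(l_1,l_2,d_1,d_2)$, with $k_1=1$. Here $A=\mathbf C[x]$, and both $E_i$ act as nonzero multiples of $d/dx$. So $\overline K_{\lambda,\mu}(q)=[1+m]_q$, and the lower bound of Theorem 2.1 is an equality.

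2) Let $\lambda=(2u+2v,\ u+2v,\ u,\ 0)$ and $\mu=((u+v)^4)$, where $v\ge u\ge1$. Then $l=(u,2v,u)$ and $d=(u+v,\ u+2v,\ u+v)$. The profile is $\pi^{(1)}=(u,u)$, $\pi^{(2)}=(u+v)$. Hence

$$\overline K_{\lambda,\mu}(q)\ \ge\sum_{\substack{a_1+a_2\le u\\ a_1+a_2+2a_3\le u+v}}q^{a_1+a_2+2a_3},$$

and $K_{\lambda,\mu}\asymp u^2v$ with absolute constants. The bound (0.1) gives $(u+1)^2$ for every $v$.

3) For $\mathfrak{sl}_n$, the factor $H$ in Theorem 2.1 is optimal up to a factor $2+o(1)$ as $n\to\infty$. To see this, take $n\ge3$, $\lambda=2\rho$ and $\mu=0$. All $\pi_s$ equal $2$, so $\deg\mathcal P_{c\pi}\le2c$.

Let $\Delta_m$ be the upper right $m\times m$ minor of a matrix in $\mathfrak n$, and put $f=\prod_{k=1}^{n-1}\Delta_{\min(k,n-k)}$. This is a nonzero polynomial of weight $-2\rho$ and ordinary degree $\lfloor n^2/4\rfloor$. Under conjugation by $1+\xi E_i$, the minor $\Delta_m$ has degree at most $\delta_{i,m}+\delta_{i,n-m}$ in $\xi$ (Kronecker symbols). Therefore $E_i^3f=0$ for all $i$.

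So $f$ restricts to a nonzero element of $Z$ of degree $H-\lfloor n^2/4\rfloor$. The inequality $\overline K_{2\rho,0}(q)\le\mathcal P_{c\pi}(q)$ then forces $c\ge\frac12(H-n^2/4)$.

## References.

[BJK] Besson M., Jeralds S., Kiers J. Geometric invariant theory and stretched Kostka quasi-polynomials. arXiv:2412.01651.

[BLP] Brändén P., Leake J., Pak I. Lower bounds for contingency tables via Lorentzian polynomials. arXiv:2008.05907.

[Bro] Broer B. Line bundles on the cotangent bundle of the flag variety. Invent. Math., 113, 1993, 1–20.

[Bry] Brylinski R.K. Limits of weight spaces, Lusztig's $q$-analogs, and fiberings of adjoint orbits. J. Amer. Math. Soc., 2, 1989, 517–533.

[BZ] Berenstein A.D., Zelevinsky A.V. When is the multiplicity of a weight equal to 1? Funct. Anal. i ego Prilozheniya, 24, 1990, n. 4, 1–13.

[GG] Gao S., Gao Y. Degrees of the stretched Kostka quasi-polynomials. arXiv:2210.10158.

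[GPS] Garber A., Pak I., Slonim Z. On stretched Kostka polynomials. arXiv:2611.18973.

[He] Hesselink W.H. Characters of the nullcone. Math. Ann., 252, 1980, 179–182.

[HMMS] Huh J., Matherne J., Mészáros K., St. Dizier A. Logarithmic concavity of Schur and related polynomials. Trans. Amer. Math. Soc., 375, 2022.

[Hu] Humphreys J. Introduction to Lie algebras and representation theory. Springer, 1972.

[Ka] Kato S. Spherical functions and a $q$-analogue of Kostant's weight multiplicity formula. Invent. Math., 66, 1982, 461–468.

[Ki] Kirillov A.N. Generalization of the Gale–Ryser theorem. arXiv preprint (hep-th), April 1993.

[Ko] Kostant B. Lie group representations on polynomial rings. Amer. J. Math., 85, 1963, 327–404.

[LS] Lascoux A., Schützenberger M.-P. Sur une conjecture de H.O. Foulkes. C.R. Acad. Sci. Paris, 286A, 1978, 323–324.

[Lu] Lusztig G. Singularities, character formulas, and a $q$-analog of weight multiplicities. Astérisque, 101–102, 1983, 208–229.

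[LZ] Leake J., Zhang Z. Bounding and approximating Kostka numbers. arXiv:2611.14322.

[M] Macdonald I. Symmetric functions and Hall polynomials. Oxford University Press, 1979.

[Mc] McAllister T.B. Degrees of stretched Kostka coefficients. arXiv:math/0603173.

[PRV] Parthasarathy K.R., Ranga Rao R., Varadarajan V.S. Representations of complex semi-simple Lie groups and Lie algebras. Ann. of Math., 85, 1967, 383–429.

[PS] Pitman J., Stanley R. A polytope related to empirical distributions, plane trees, parking functions, and the associahedron. Discrete Comput. Geom., 27, 2002, 603–634.
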